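# A SHORT CONSTRUCTION OF BANACH SPACES WITH SMALL SPACES OF OPERATORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Gowers and Maurey associated with each proper set of spreads a Banach space on which the spreads are contractions and every operator can be approximated, in a submultiplicative seminorm, by the algebra they generate. We give a short, self-contained proof of the whole of their theorem. A greedy choice in Euclidean space replaces their fixed-point argument, and the upper estimates come from one counting lemma.*

## §1. Introduction

The subject of this paper is the main result of [GM2]. There Gowers and Maurey extended their construction [GM1] of a hereditarily indecomposable space. They showed that a suitable semigroup of maps can be made to act on a Banach space which has essentially no operators besides those generated by the semigroup. This gave them, among other things, a new prime space and a space isomorphic to its cube without being isomorphic to its square. (See [M] for a survey.)

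We know of no proof essentially different from the original one, which has three difficult parts. The first is an upper estimate, with constant close to 1, for rapidly increasing sequences. It uses linear programming duality, a concavity argument, and an auxiliary function constructed in [GM1]. The second is the approximation of an operator $T$. One first approximates $Tx$ by $Vx$, where $V$ is in the algebra but depends on $x$, and then removes the dependence with a partition of unity and a fixed-point theorem for set-valued maps. The third is the submultiplicativity of the seminorm, which is proved by averaging on three scales.

We shall need none of these devices. The theorem asserts the existence of a space, so we are free to use a different norm. Ours has a lacunary set of weights, which reduces the upper estimate to counting, and it still has the logarithmic lower estimate that the theorem requires. For the approximation, we assume that $T$ is far from the whole algebra and choose vectors and functionals one at a time, each pair correcting the error left by its predecessors. This directly produces a pair which detects $T$ and almost annihilates any given finite part of the semigroup. For submultiplicativity, a single average shows that the vectors used to define the seminorm are mapped to multiples of vectors of the same kind.

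Much of the framework is inherited. Rapidly increasing sequences go back to [S] and [GM1], and coding to [MR]. The special sequence in Lemma 6, and the way properness is used there, follow Lemma 8 of [GM2]. Norming sets with even and odd weights come from work on mixed Tsirelson spaces [AD], [AT]. Lemma 1 adapts the depth-counting argument familiar from that work (see also [AH]), although we need no auxiliary space or "basic inequality". A short proof of a related estimate in Schlumprecht's space, with constant 32, appears in [WZ, Lemma 2.2]; we need a constant tending to 1. The selection rule in Lemma 5 is the one behind Blackwell's approachability theorem [B]. Its use here and the argument of Lemma 7 are the main new steps.

Section 2 contains three lemmas that do not involve the semigroup. The theorem is stated and proved in Section 3. In Section 4 we check that our space also serves for the principal applications in [GM2].

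## §2. Notation and background

The scalars may be real or complex. A complex number is called rational if its real and imaginary parts are. We write $c_{00}$ for the finitely supported sequences, $(e_n)$ for the unit vectors, and $\operatorname{ran}x$ for the smallest interval containing the support of $x$. Intervals of $\mathbb N$ may be empty or infinite, and $Ex$ is the restriction of $x$ to $E$. Elements of $c_{00}$ also act as functionals, by $g(x)=\sum g_nx_n$.

We write $x<y$ if every point of $\operatorname{supp}x$ precedes every point of $\operatorname{supp}y$, and $x>q$ if $\operatorname{supp}x\subset(q,\infty)$. Vectors $x_1,x_2,\dots$ in $c_{00}$ are *successive* if $x_l<x_i$ whenever $l<i$; some of them may be zero.

We shall use the following *interval count*. Given a family of $M$ disjoint intervals and another of $N$ disjoint intervals, at most $M+N$ pairs, one from each family, intersect. Indeed, the non-empty intersections have distinct left endpoints, each of which is the left endpoint of one of the given intervals.

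Let $X$ be a Banach space with $(e_n)$ as a normalized bimonotone basis. Put
$$\|x\|_{(r)}=\sup\Big\{\sum_{s=1}^r\|E_sx\| : E_1<\dots<E_r\text{ intervals}\Big\}.$$
These norms increase with $r$, and $\|x\|_{(1)}=\|x\|$. Throughout, $f(r)=\log_2(r+1)$. The space satisfies a *lower $f$-estimate* if $\|x\|\ge\|x\|_{(r)}/f(r)$ for all $x$ and $r$. A *block subspace* is the closed span of an infinite sequence of successive non-zero vectors. For a block subspace $Y$ we define the decreasing sequence of sets
$$\mathcal L_q(Y)=\{y\in Y\cap c_{00}: y>q,\ \|y\|_{(q)}\le1\}.$$

For $j\ge0$ let $m_j=(3/2)^{2^j}$, so that $m_{j+1}=m_j^2$ and $m_j\ge j$. Choose integers $n_0<n_1<\cdots$ such that $n_j\ge2^{m_{j+2}}$ for every $j$ and, for $j\ge1$,
$$n_j\ge3m_j^2R_j,\qquad\text{where }R_j=n_{j-1}^{\,1+2^{j+1}}.\tag{1}$$
A *$j$-sum* over a set $K\subset c_{00}$ is a functional $(g_1+\dots+g_d)/m_j$, where $d\le n_j$ and $g_1,\dots,g_d$ are successive elements of $K$.

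For the rest of this section, $K$ is a subset of $c_{00}$ with subsets $K_0,K_1,\dots$, not necessarily disjoint, that satisfy three conditions.

- **(K1)** $K$ contains every $e_n$, and $\|g\|_\infty\le1$ for $g\in K$. It is closed under restriction to intervals and under multiplication by rational scalars of modulus at most 1.
- **(K2)** Each element of $K$ is a multiple of some $e_n$ or belongs to some $K_j$.
- **(K3)** $K_j$ consists of $j$-sums over $K$, and contains all of them if $j$ is even.

Let $X$ be the completion of $c_{00}$ under $\|x\|=\sup_{g\in K}|g(x)|$. By (K1), the basis is normalized and bimonotone, and $\|x\|_{(r)}$ is the supremum of $\sum_{s\le r}|g_s(x)|$ over successive $g_1,\dots,g_r\in K$. Hence
$$\|g\|_\infty\le1/m_j\quad\text{and}\quad|g(x)|\le\|x\|_{(n_j)}/m_j\qquad(g\in K_j).\tag{2}$$
Multiplying the $g_s$ by suitable rational scalars, we also obtain
$$\|x\|\ge\|x\|_{(n_j)}/m_j\qquad(j\text{ even}).\tag{3}$$

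It follows that $X$ satisfies a lower $f$-estimate. Given $r\ge2$, take the least even $j$ with $r\le n_j$. If $j=0$, then $m_j=3/2<f(2)\le f(r)$. Otherwise $r>n_{j-2}\ge2^{m_j}$, and again $m_j\le f(r)$. Now apply (3).

In the first lemma, $\nu(g)$ denotes the number of $i$ for which $\operatorname{ran}x_i$ meets $\operatorname{ran}g$.

**Lemma 1.** *Let $x$ be the sum of successive vectors $x_1,\dots,x_N$ of norm at most 1. Let $j\ge1$ and $1/m_{j+1}\le a\le1$. Suppose that $|g(x)|\le2+a\nu(g)$ whenever $g\in K_p$ and $p\ge j$. Then*
$$\|x\|_{(n_{j-1})}\le aN+n_j/m_j^2.$$

**Proof.** Call $g$ *low* if it belongs to some $K_p$ with $p<j$. In that case $|g(x)|\le\frac23\sum|h(x)|$, where $h$ runs over at most $n_{j-1}$ successive elements of $K$ supported in $\operatorname{supp}g$.

Start with a sum $\sum_s|g_s(x)|$ over $n_{j-1}$ successive elements of $K$. Expand every low term in this way, leave the other terms alone, and repeat for $2^{j+1}$ rounds in all. We obtain an upper bound $\sum_sc_s|h_s(x)|$, with at most $R_j$ successive functionals $h_s\in K$ and with $0\le c_s\le1$. If $h_s$ is low, then an expansion took place above it in every round, so $c_s\le(2/3)^{2^{j+1}}=1/m_{j+1}\le a$.

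Each term is at most $2+a\nu(h_s)$. For low $h_s$ this follows from $|h_s(x)|\le\nu(h_s)$. For a multiple of a unit vector it follows from $|h_s(x)|\le1$. For the others it is the hypothesis. The interval count gives $\sum_s\nu(h_s)\le N+R_j$, so the total is at most $aN+3R_j$. The result follows from (1). $\square$

A *rapidly increasing sequence*, or RIS, will mean a sequence $y_1,\dots,y_N$ of successive vectors of norm at most 1 such that
$$\|y_i\|_{(n_s)}\le1\quad\text{for every }s\in\operatorname{supp}(y_1+\dots+y_{i-1}).$$
Once $q$ is large enough, a given RIS can be continued by any element of $\mathcal L_q(X)$. For $k\ge1$, a *$k$-vector* is $m_k/(2n_k)$ times the sum of a RIS of length $n_k$.

**Lemma 2.** *(a) If $y$ is the sum of a RIS of length $N$, then $\|y\|_{(n_{j-1})}\le N/m_j+n_j/m_j^2$ for every $j\ge1$.*

*(b) If $x$ is a $k$-vector, then $\|x\|\le1$, and $|g(x)|\le1/m_{\min(p,k)}$ whenever $g\in K_p$ and $p\ne k$.*

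**Proof.** Let $y=y_1+\dots+y_N$ and $g\in K_p$. Let $t$ be the first index for which $\operatorname{supp}y_t$ contains an integer $s\ge p$, with $t=N+1$ if there is none. The terms before $y_t$ are supported below $p$, so by (2) they contribute at most $p/m_p\le1$ to $|g(y)|$. The term $y_t$ contributes at most 1. For $i>t$ we have $\|y_i\|_{(n_p)}\le1$, so $|g(y_i)|\le1/m_p$. Therefore
$$|g(y)|\le2+\nu(g)/m_p.\tag{4}$$
Lemma 1 with $a=1/m_j$ now gives (a).

If $x$ is a $k$-vector, then (a) gives $\|x\|_{(n_{k-1})}\le1$. This bounds $\|x\|$ and, by (2), deals with $p<k$. If $p>k$, then (4) and (1) give
$$|g(x)|\le\frac{m_k}{2n_k}\Big(2+\frac{n_k}{m_k^2}\Big)\le\frac1{3m_k}+\frac1{2m_k}\le\frac1{m_k}.\qquad\square$$

Let $Y$ be a block subspace. Call $T\in L(Y,X)$ *local* if its matrix, with respect to the block basis of $Y$ and the basis of $X$, has finitely many non-zero entries in every row and every column. Such an operator maps $Y\cap c_{00}$ into $c_{00}$. Moreover, for every $q$ there is $q'$ such that $y>q'$ implies $Ty>q$.

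**Lemma 3.** *The local operators are norm dense in $L(Y,X)$.*

**Proof.** We first show that the normalized block basis $(b_n)$ of $Y$ is shrinking. If not, there are a norm-one $\phi\in Y^*$, a number $\delta>0$ and successive norm-one vectors $u_n\in Y$ with $\phi(u_n)\ge\delta$. By the interval count, $y=(u_{q+1}+\dots+u_{2q})/(2q)$ belongs to $\mathcal L_q(Y)$, and $\phi(y)\ge\delta/2$. We can therefore form a RIS of $n_j$ such vectors. Lemma 2(a) gives $\delta n_j/2\le2n_j/m_j$, which is false for large $j$.

Thus the functionals that vanish on all but finitely many $b_n$ are dense in $Y^*$. Given $T$ and $\eta>0$, replace the $r$th row of $T$, for every $r$, by such a functional within distance $\eta2^{-r}$ of it. Then truncate the $n$th column of the resulting operator to finite support, for every $n$, with error at most $\eta2^{-n}$. The coordinate functionals of $(b_n)$ have norm 1, so we obtain a local operator within $2\eta$ of $T$. $\square$

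## §3. The main result

We recall the definitions from [GM2]. If $A=\{a_1<a_2<\cdots\}$ and $B=\{b_1<b_2<\cdots\}$ are subsets of $\mathbb N$ of the same cardinality, the *spread* $S_{A,B}$ sends $e_{a_i}$ to $e_{b_i}$ and the other unit vectors to zero. Its adjoint is $S_{B,A}$. (The sets are infinite in [GM2], but it costs nothing to allow finite or empty ones.)

A set $\mathcal S$ of spreads is *proper* if it is closed under composition and adjoints and if, for any two distinct positions in a matrix, only finitely many members of $\mathcal S$ have non-zero entries in both. As in [GM2], the algebra $\mathcal A$ generated by $\mathcal S$ is understood to be unital. Adjoining the identity preserves properness, so we assume that $I\in\mathcal S$. Then $\mathcal A$ is the linear span of $\mathcal S$.

For a block subspace $Y$ and $T\in L(Y,X)$, the seminorm $|||T|||$ is the supremum of $\limsup_n\|Tx_n\|$ over all sequences of successive vectors $x_n\in Y$ with $\|x_n\|_{(n)}\le1$. Such a sequence lies eventually in each $\mathcal L_q(Y)$. Conversely, we obtain such a sequence by choosing $x_n\in\mathcal L_{q_n}(Y)$ with $q_n\ge n$ beyond the earlier supports. Hence
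$$|||T|||=\inf_q\ \sup\{\|Ty\|:y\in\mathcal L_q(Y)\}\le\|T\|.\tag{5}$$

The following is Theorem 5 of [GM2].

**Theorem 4.** *For every proper set $\mathcal S$ of spreads there is a Banach space $X$, with normalized bimonotone basis $(e_n)$ and a lower $f$-estimate for $f(r)=\log_2(r+1)$, such that the following hold.*

*(i) Each $S_{A,B}\in\mathcal S$ has norm at most 1, and is isometric on the vectors supported in $A$.*

*(ii) If $Y$ is a block subspace (possibly $X$ itself), $T\in L(Y,X)$ and $\epsilon>0$, then $|||T-V|_Y|||\le\epsilon$ for some $V\in\mathcal A$.*

*(iii) $|||UV|||\le|||U|||\,|||V|||$ for all $U,V\in L(X)$.*

We start by constructing the norming set. Let $\mathbf Q$ be the countable set of vectors in $c_{00}$ whose coordinates are rational and of modulus at most 1. Fix a map $\tau$ from the even non-negative integers to the finite sequences in $\mathbf Q$, including the empty sequence, which takes every value infinitely often.

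A *standard map* is a map $g\mapsto\lambda EU^*g$, where $\lambda$ is rational with $|\lambda|\le1$, $E$ is an interval and $U\in\mathcal S$. Spreads preserve order, so standard maps take successive vectors to successive vectors. For the same reason $U^*E=E'U^*$ for some interval $E'$, so the standard maps form a semigroup.

Given $K\subset\mathbf Q$, define sets $K_j$ as follows. For even $j$, let $K_j$ be the set of all $j$-sums over $K$. For odd $j$, call successive functionals $z_1,\dots,z_d$ a *$j$-special sequence* if $d\le n_j$ and there are even integers $p_1,\dots,p_d$ with
$$z_l\in K_{p_l},\qquad m_{p_l}\ge n_j^2,\qquad\tau(p_l)=(z_1,\dots,z_{l-1})\qquad(1\le l\le d).$$
Let $K_j$ consist of the images, under all standard maps, of the corresponding functionals $(z_1+\dots+z_d)/m_j$.

Now begin with the multiples of unit vectors that lie in $\mathbf Q$, adjoin all the sets $K_j$ formed from them, and repeat. Let $K$ be the union of the resulting increasing sequence of sets. Each functional is built from finitely many others, so $K$ contains the sets $K_j$ formed from $K$ itself. By induction on the stages, and the two properties of standard maps just noted, $K$ and every $K_j$ are invariant under standard maps. Conditions (K1)–(K3) follow.

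Let $X$ be the space defined by $K$. All of Section 2 applies to it, including the lower $f$-estimate. For $U\in\mathcal S$ and $g\in K$ we have $|g(Ux)|=|(U^*g)(x)|\le\|x\|$. Also, $S_{B,A}S_{A,B}x=x$ when $x$ is supported in $A$. This proves (i).

From now on we use the same letter for an element of $\mathcal A$ and for its restriction to a block subspace $Y$. These restrictions are local. The next lemma is the step that makes a fixed-point theorem unnecessary.

**Lemma 5.** *Let $T\in L(Y,X)$ be local, with $\|T\|\le1$, and suppose that $|||T-V|||>\epsilon>0$ for every $V\in\mathcal A$. Let $F\subset\mathcal S$ be finite, let $\delta>0$ and let $q\in\mathbb N$. Then for every sufficiently large even $k$ there are a $k$-vector $x\in Y$ and a functional $x^*\in K_k$ such that $x,Tx,x^*>q$ and*
$$|x^*(Tx)-\epsilon/2|\le\delta,\qquad|x^*(Ux)|\le\delta\quad(U\in F).$$

**Proof.** Note that $\epsilon<1$. Write $W_0=T$, $F=\{W_1,\dots,W_r\}$ and $N=n_k$. We shall choose a RIS $y_1,\dots,y_N$ in $Y$, functionals $g_i\in K$ and finite intervals $\{q\}<I_1<\dots<I_N$, with $y_i$, $g_i$ and all the $W_ty_i$ supported in $I_i$. The *error* at step $i$ is the vector
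$$v_i=\big(g_i(W_0y_i)-\epsilon,\ g_i(W_1y_i),\ \dots,\ g_i(W_ry_i)\big)\in\ell_2^{r+1},$$
and we shall arrange that
$$\operatorname{Re}\langle v_i,\ v_1+\dots+v_{i-1}\rangle\le0.\tag{6}$$

Suppose the first $i-1$ choices have been made. Put $c=(c_0,\dots,c_r)=v_1+\dots+v_{i-1}$ and $W=\sum_t\bar c_tW_t$. Take $q'$ so large that every $y\in\mathcal L_{q'}(Y)$ continues the RIS, with $y$ and all the $W_ty$ supported after $q$ and after the earlier intervals.

There are $y_i\in\mathcal L_{q'}(Y)$ and $g_i\in K$ with $|g_i(Wy_i)|\ge\epsilon|c_0|$. This is trivial if $c_0=0$. Otherwise it follows from (5), since $|||W|||>\epsilon|c_0|$ by hypothesis. Choose $I_i$, after $q$ and the earlier intervals, to contain the supports of $y_i$ and the $W_ty_i$, and replace $g_i$ by $I_ig_i$. Multiply $y_i$ by a scalar of modulus one so that $g_i(Wy_i)$ is real and at most $-\epsilon|c_0|$. Then
$$\operatorname{Re}\langle v_i,c\rangle=g_i(Wy_i)-\epsilon\operatorname{Re}c_0\le0,$$
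which is (6).

It follows from (6) that $\|\sum v_i\|_2^2\le\sum\|v_i\|_2^2\le N(r+4)$. Set
$$x=\frac{m_k}{2N}\sum_{i=1}^Ny_i,\qquad x^*=\frac1{m_k}\sum_{i=1}^Ng_i\in K_k.$$
Since $g_l(W_ty_i)=0$ for $l\ne i$, we have
$$\big(x^*(Tx)-\epsilon/2,\ x^*(W_1x),\ \dots,\ x^*(W_rx)\big)=\frac1{2N}\sum_{i=1}^Nv_i.$$
This vector has norm at most $\frac12\sqrt{(r+4)/n_k}$, which is at most $\delta$ for large $k$. $\square$

**Lemma 6.** *The space $X$ has property (ii).*

**Proof.** By Lemma 3, (5) and homogeneity, it is enough to consider a local operator $T$ with $\|T\|\le1$. Suppose that $|||T-V|||>\epsilon$ for every $V\in\mathcal A$, so that $\epsilon<1$. Fix an odd $j$ with $m_j>8/\epsilon$ and put $N=n_j$. Then $1/N<\epsilon/4$.

We apply Lemma 5 repeatedly, with $\delta=1/N$, to choose even integers $k_i$, $k_i$-vectors $x_i\in Y$ and functionals $x_i^*\in K_{k_i}$, for $1\le i\le N$, with the following properties.

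- (a) $m_{k_i}\ge N^2$ and $\tau(k_i)=(x_1^*,\dots,x_{i-1}^*)$.
- (b) $x_i$, $Tx_i$ and $x_i^*$ are supported after all of $x_l$, $Tx_l$ and $x_l^*$ for $l<i$.
- (c) $\operatorname{Re}x_i^*(Tx_i)\ge\epsilon/4$.
- (d) $|x_i^*(Ux_i)|\le1/N$ for every $U$ in the set
$$F_i=\{U\in\mathcal S:|x_l^*(Ux_l)|>1/N\text{ for some }l<i\}.$$

Condition (a) allows $k_i$ to be arbitrarily large, so we need only check that $F_i$ is finite. We have $\|x_l^*\|_\infty\|x_l\|_\infty\le1/m_{k_l}\le1/N$. Thus, if $|x_l^*(Ux_l)|>1/N$, the matrix of $U$ has at least two non-zero entries in the finite set $\operatorname{supp}x_l^*\times\operatorname{supp}x_l$. By properness, only finitely many $U$ do.

By (d), for each $U\in\mathcal S$ at most one of the numbers $|x_i^*(Ux_i)|$ exceeds $1/N$. None exceeds 1, so
$$\sum_{i=1}^N|x_i^*(Ux_i)|\le2\qquad(U\in\mathcal S).\tag{7}$$

Let $x=x_1+\dots+x_N$. The sequence $x_1^*,\dots,x_N^*$ is $j$-special, so (b) and (c) give
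$$\|Tx\|\ge\epsilon N/(4m_j).\tag{8}$$
To bound $\|x\|$, we verify the hypothesis of Lemma 1 with $a=1/m_{j+1}$.

First let $g\in K_p$ with $p>j$. By (a), the $k_i$ are distinct and greater than $j$. Lemma 2(b) gives $|g(x_i)|\le1/m_{j+1}$ unless $k_i=p$, which happens at most once. Hence $|g(x)|\le1+\nu(g)/m_{j+1}$.

Now let $g\in K_j$. Write $g=\lambda EU^*(z_1+\dots+z_d)/m_j$, where $(z_l)$ is $j$-special with associated integers $p_l$. Put $h_l=EU^*z_l\in K_{p_l}$, so that
$$m_j|g(x)|\le\sum_{l,i}|h_l(x_i)|.$$
By Lemma 2(b), each term with $p_l\ne k_i$ is at most $1/N^2$. These terms contribute at most 1 in all.

If $p_l=k_i$, then applying $\tau$ gives $(z_1,\dots,z_{l-1})=(x_1^*,\dots,x_{i-1}^*)$, and in particular $l=i$. So the remaining terms are the $|h_i(x_i)|$ with $p_i=k_i$, and $z_i=x_i^*$ for every such $i$ except possibly the largest. Moreover, the $U^*z_i$ are successive, so $h_i$ equals $U^*z_i$ or $0$ for all but at most two $i$. Thus, apart from at most three terms, each at most 1, the remaining terms are bounded by the corresponding terms of (7). Altogether,
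$$|g(x)|\le(1+3+2)/m_j\le2.$$

Lemma 1 now yields $\|x\|\le N/m_{j+1}+N/m_j^2=2N/m_j^2$. Since $\|T\|\le1$, comparison with (8) gives $m_j\le8/\epsilon$, contrary to the choice of $j$. $\square$

It remains to prove (iii), which we deduce from a more precise statement.

**Lemma 7.** *Let $V\in L(Y,X)$ be local, let $b>|||V|||$ and let $r\in\mathbb N$. Then $V(\mathcal L_q(Y))\subset b\,\mathcal L_r(X)$ for all sufficiently large $q$.*

**Proof.** For large $q$, every vector in $V(\mathcal L_q(Y))$ has finite support lying after $r$. So if the lemma fails, every $\mathcal L_q(Y)$ contains a vector $y$ with $\|Vy\|_{(r)}>b$.

Fix $q$, take an even $j\ge2$ with $n_{j-1}\ge\max(q,r)$, and put $N=\lfloor n_j/r\rfloor\ge n_j/(2r)$. Choose a RIS $y_1,\dots,y_N$ of such vectors, all supported after $q$, with $Vy_1,\dots,Vy_N$ successive. Let $x=(m_j/N)\sum y_i$. Since $rN\le n_j$, inequality (3) gives
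$$\|Vx\|\ge\frac1{m_j}\|Vx\|_{(rN)}\ge\frac1N\sum_{i=1}^N\|Vy_i\|_{(r)}>b.$$
On the other hand, Lemma 2(a) gives $\|x\|_{(q)}\le1+2r/m_j$. Letting $j\to\infty$, we see that $\sup\{\|Vy\|:y\in\mathcal L_q(Y)\}\ge b$. This holds for every $q$, so $|||V|||\ge b$ by (5), a contradiction. $\square$

If $V$ is local, $b>|||V|||$ and $U\in L(X)$, then Lemma 7 and (5) give
$$|||UV|||\le b\,\sup\{\|Ux\|:x\in\mathcal L_r(X)\}$$
for every $r$. Letting $r\to\infty$ and $b\to|||V|||$, we obtain $|||UV|||\le|||U|||\,|||V|||$. Both sides are norm continuous in $V$, so Lemma 3 extends the inequality to all $V$. This proves (iii) and completes the proof of Theorem 4. $\square$

## §4. Applications and remarks

Besides the theorem, the three principal applications in [GM2] (Theorems 13, 19 and 26 there) use two facts about the seminorm. We verify them for our space in (4.1) and (4.2).

**(4.1)** *An operator of seminorm zero is strictly singular.* As in [GM2], this follows from the lower $f$-estimate by a blocking argument going back to James. Let $Z$ be a block subspace and $q\ge2$. Take a normalized block basis in $Z$ supported after $q$, and let $\alpha_t$ be the supremum of the norms of sums of $q^t$ consecutive terms. Since $\alpha_0=1$ and $\alpha_t\ge q^t/f(q^t)$, we have $\alpha_{t+1}>q\alpha_t/2$ for some $t$. Hence some sum $u$ of $q$ successive vectors of norm at most $\alpha_t$ has $\|u\|>q\alpha_t/2$. By the interval count, $u/(2q\alpha_t)$ belongs to $\mathcal L_q(Z)$, and its norm exceeds $1/4$.

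Thus, if $|||T|||<\epsilon$, every block subspace of the domain contains a vector $y$ with $\|Ty\|<4\epsilon\|y\|$. The usual perturbation argument extends this to all infinite-dimensional subspaces.

**(4.2)** *For $V\in\mathcal A$, acting on $X$, we have $\limsup_n\|Ve_n\|_{\ell_1}\le|||V|||$.* If $V$ is a combination of $r$ spreads, then $Ve_n$ has at most $r$ non-zero coordinates, so $\|Ve_n\|_{(r)}=\|Ve_n\|_{\ell_1}$. Since $e_n\in\mathcal L_q(X)$ for $n>q$, Lemma 7 gives the inequality. It supplies the lower bounds in Lemmas 11 and 20 of [GM2], which are used for the prime space and for the space isomorphic to its cube.

**(4.3)** Like the space of [GM2], ours is reflexive. Its basis is shrinking by the proof of Lemma 3 and boundedly complete by the lower $f$-estimate, and a space with such a basis is reflexive by James's theorem [LT, Theorem 1.b.5]. We make no claim that the two spaces are isomorphic.
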